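# Stochastic evolution equations in duals of nuclear spaces with an arbitrary linear part

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove well-posedness of semilinear stochastic evolution equations with jumps in the dual of a nuclear space. The linear part is an arbitrary $C_0$-semigroup or evolution family, and the coefficients are nonlinear and locally Lipschitz. The solution has càdlàg paths in a Hilbert space, with square-integrable supremum. This strengthens the main theorem of Fonseca-Mora [1] and his later path regularity theorem [2]. We also answer a question from [1]: every $(C_0,1)$-semigroup on a nuclear space is Hilbertian. The main tool is a factorization theorem for triangular kernels.

## 1. Setting and results

We study

$$dX_t=(A'X_t+B(t,X_t))\,dt+\int_U F(t,u,X_t)\,M(dt,du),\qquad X_0=Z,\quad 0\le t\le T. \tag{1}$$

### 1.1 Setting

As in [1], $\Psi$ is a real quasi-complete bornological nuclear space with strong dual $\Psi'$. The letters $p,q$ denote continuous seminorms on $\Psi$, $\rho$ a continuous Hilbertian seminorm on $\Psi$, and $\eta$ a continuous seminorm on $\Psi'$. The completion of $\Psi/\ker p$ is $\Psi_p$. The dual $\Psi'_\rho\subset\Psi'$ of $\Psi_\rho$ is a separable Hilbert space with norm $\rho'$. A random variable in $\Psi'$ is *regular* if it lies a.s. in a countable union of such spaces.

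The filtration satisfies the usual conditions. The initial value $Z$ is regular and $\mathcal F_0$-measurable, with $\mathbb E Z[\psi]^2<\infty$ for all $\psi$.

The cylindrical martingale-valued measure $M$, its control measure $\mu$ on $U$, and the measurability of $B,F$ are as in [1, Assumption 6.4, (A2)–(A4)]. In particular, $B(r,g)\in\Psi'$, and $F(r,u,g)'$ is a continuous linear map from $\Psi$ to a Hilbert space $H_{r,u}$ determined by the covariance of $M$.

We treat drift and noise together. Let $\mathcal H$ be the Hilbert space of predictable pairs $y_r=(b_r,Y_r(\cdot))$, with $b_r\in\mathbb R$ and $Y_r(u)\in H_{r,u}$, normed by

$$\|y\|_{\mathcal H}^2=\mathbb E\int_0^T\|y_r\|^2dr,\qquad \|y_r\|^2=b_r^2+\int_U|Y_r(u)|^2\mu(du).$$

Write

$$\int_0^t y_r\,d\mathbf M_r=\int_0^t b_r\,dr+\int_0^t\!\!\int_U Y_r(u)\,M(dr,du).$$

We use the following facts from [1, Section 4]. This real-valued integral is linear and càdlàg, and it is continuous if $M$ is. It commutes with stopping and obeys the stochastic Fubini theorem. By the Itô isometry and Doob's inequality,

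$$\mathbb E\sup_{t\le T}\Big|\int_0^t y_r\,d\mathbf M_r\Big|^2\le (T+4)\|y\|_{\mathcal H}^2. \tag{2}$$

Put $G(r,g)\psi=(B(r,g)[\psi],\,F(r,\cdot,g)'\psi)$.

An *evolution family* consists of continuous linear operators $S(r,t)$ on $\Psi$, $0\le r\le t\le T$, such that $S(t,t)=I$, $S(r,s)S(s,t)=S(r,t)$, and $(r,t)\mapsto S(r,t)\psi$ is continuous for each $\psi$. A $C_0$-semigroup gives $S(r,t)=S(t-r)$.

A regular predictable process $X$ is a *mild solution* if, for all $t$ and $\psi$, a.s.

$$X_t[\psi]=Z[S(0,t)\psi]+\int_0^tG(r,X_r)S(r,t)\psi\,d\mathbf M_r.$$

For a semigroup with generator $A$, it is a *weak solution* if, for all $t$ and $\psi\in\operatorname{Dom}A$, a.s.

$$X_t[\psi]=Z[\psi]+\int_0^tX_r[A\psi]\,dr+\int_0^tG(r,X_r)\psi\,d\mathbf M_r.$$

We call $X$ *$L^2$-bounded* if $\sup_t\mathbb E X_t[\psi]^2<\infty$ for every $\psi$.

### 1.2 Previous results

A $C_0$-semigroup is of class $(C_0,1)$ if for every $p$ there are $q$ and $\vartheta\ge0$ with $p(S(t)\psi)\le e^{\vartheta t}q(\psi)$ for all $t\ge0$. It is *Hilbertian* if this holds with $q=p$ for a generating family of Hilbertian seminorms.

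The main theorem of [1] (Theorem 6.23) gives a unique mild solution of (1). This solution is also weak, and it has a version with $\sup_t\mathbb E\rho'(X_t)^2<\infty$ for some $\rho$. The hypotheses are:

1. $S$ is a $(C_0,1)$-semigroup.
2. The dual semigroup is also of class $(C_0,1)$.
3. Every continuous seminorm on $\Psi'$ is separable.
4. The coefficients satisfy growth and Lipschitz conditions. These imply (H0) below and

$$\|(G(r,g)-G(r,h))\psi\|\le c(\psi,r)\,|(g-h)[\psi]|,\qquad c(\psi,\cdot)\in L^2[0,T]. \tag{3}$$

The strongest path regularity result I know in this framework is [2]. It gives càdlàg stochastic convolutions, and càdlàg solutions under the coefficient conditions of [1], when the semigroup is a Hilbertian $(C_0,1)$-semigroup. Whether every $(C_0,1)$-semigroup on a nuclear space is Hilbertian is left open in [1, Remark 6.3]. As [2] explains, much of the literature assumes this property.

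Evolution families are treated in [3] for linear equations with additive Lévy noise. Càdlàg versions are obtained there for Langevin equations with continuous generators. The earlier theory [4, 5] imposes conditions on the coefficients in preselected Hilbert spaces. Those conditions are of a different kind, and we do not claim to subsume them.

### 1.3 New results

Call a finite or infinite sequence $(L_k)$ of continuous linear operators on $\Psi$ *tame* if for every $p$ there are continuous seminorms $p_t$ ($0\le t\le T$) and $\bar p$, and a constant $K$, such that

$$p\le p_t\le\bar p,\qquad p_r(S(r,t)\psi)\le Kp_t(\psi),\qquad \sum_kp_t(L_k\psi)^2\le Kp_t(\psi)^2. \tag{4}$$

**The identity operator alone is tame for every evolution family.** Indeed, $S$ is equicontinuous by Banach–Steinhaus, so we can take $p_t(\psi)=\sup_{r\le t}p(S(r,t)\psi)$.

Fix a tame sequence and put $|g|_\psi^2=\sum_kg[L_k\psi]^2$. The choice $|g|_\psi=|g[\psi]|$ is thus always allowed. Our hypotheses are:

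**(H0)** $\int_0^T\|G(r,0)\psi\|^2dr<\infty$ for every $\psi$.

**(H1)** There are $p$, $\eta$ and $\ell\in L^2[0,T]$ such that
$$\|(G(r,g)-G(r,0))\psi\|\le\ell(r)\big(|g|_\psi+p(\psi)(1+\eta(g))\big).$$

**(H2)** For each bounded $\mathcal B\subset\Psi'$ there are $p$, $\eta$ and $\ell\in L^2[0,T]$ such that
$$\|(G(r,g)-G(r,h))\psi\|\le\ell(r)\big(|g-h|_\psi+p(\psi)\eta(g-h)\big),\qquad g,h\in\mathcal B.$$

**Theorem 1.** *Let $S$ be any evolution family, and assume (H0)–(H2).*

*(a) There is an $L^2$-bounded mild solution $X$, unique up to modification.*

*(b) For some $\rho$, it has an adapted version with càdlàg paths in $\Psi'_\rho$ and $\mathbb E\sup_t\rho'(X_t)^2<\infty$. This version is continuous if $M$ is.*

*(c) If initial values satisfy $Z^n[\psi]\to Z[\psi]$ in $L^2$ for every $\psi$, then the corresponding càdlàg versions satisfy $\sup_t\rho'(X^n_t-X_t)\to0$ in probability for some $\rho$.*

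*(d) If $S$ comes from a $C_0$-semigroup, then $X$ is also the unique $L^2$-bounded weak solution.*

Thus hypotheses 1–3 of [1] and the Hilbertian hypothesis of [2] are all removed. The class of coefficients is also strictly larger. Section 6 shows that (3) forces $B$ and $F$ to be affine when $\dim\Psi\ge2$, whereas (H0)–(H2) admit nonlinear coefficients.

The proof uses a maximal inequality. A *forcing* is a family $R_r\psi=(b_r[\psi],Y_r(\cdot)\psi)$, with $b_r(\omega)\in\Psi'$ and $Y_r(\omega,u)\in\mathcal L(\Psi,H_{r,u})$, such that $R\psi\in\mathcal H$ for every $\psi$.

**Theorem 2.** *For every evolution family $S$ and every $p$ there is a $\rho$ with the following property. If a forcing satisfies $\|R\psi\|_{\mathcal H}\le c\,p(\psi)$ for all $\psi$, then*

$$\mathbb E\int_0^t\|R_rS(r,t)\psi\|^2dr\le c^2\rho(\psi)^2, \tag{5}$$

*and there is an adapted càdlàg $\Psi'_\rho$-valued process $S*R$ with*

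$$(S*R)_t[\psi]=\int_0^tR_rS(r,t)\psi\,d\mathbf M_r\ \text{ a.s.},\qquad \mathbb E\sup_{t\le T}\rho'((S*R)_t)^2\le c^2.$$

*This process has no fixed jump times, and it is continuous if $M$ is.*

Every forcing satisfies the hypothesis for some $p$; see (N3) below.

**Theorem 3.** *Every $(C_0,1)$-semigroup on any nuclear locally convex space is Hilbertian. More precisely, for every $p$ there are $\rho\ge p$ and $\vartheta\ge0$ with $\rho(S(t)\psi)\le e^{\vartheta t}\rho(\psi)$ for all $t\ge0$. If the semigroup is equicontinuous, one can take $\vartheta=0$.*

The Hilbert space analogues of Theorems 2 and 3 are false, by Veraar–van Winden [6] and Chernoff [7] respectively.

## 2. Factorization of triangular kernels

A *staircase* is a set $D=\{(x,y)\in\mathcal X\times\mathcal Y:s(y)\le t(x)\}$, where $s,t$ are real functions. A *rectangle* is a product set contained in $D$.

For $a:D\to\mathbb R$, let $[a]$ be the infimum of the constants $c$ with this property: on every rectangle, and for every integer $k\ge1$, $a$ is uniformly within $ck^{-64}$ of a kernel of rank less than $k$. Taking $k=1$, and respectively adding approximants of rank less than $\lceil k/2\rceil$, gives

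$$\|a\|_\infty\le[a],\qquad [a-b]\le2^{64}([a]+[b]). \tag{6}$$

For finite $\mathcal X,\mathcal Y$, let $\gamma(a)$ be the least value of $\max_x|u_x|\max_y|v_y|$ over Euclidean vectors with $a(x,y)=\langle u_x,v_y\rangle$ on $D$. This is the least $\gamma_2$-norm of an extension of $a$ to $\mathcal X\times\mathcal Y$. We use three standard facts.

- $\gamma$ is a norm, and $\gamma(ab)\le\gamma(a)\gamma(b)$ for pointwise products. This follows by taking direct sums and tensor products.
- If a kernel is supported on blocks with pairwise disjoint row sets and pairwise disjoint column sets, its norm is the maximum of the norms of the blocks.
- A full matrix satisfies $\gamma(b)\le\operatorname{rank}(b)\|b\|_\infty$. Indeed, choose a minor of order $\operatorname{rank}(b)$ with largest modulus. By Cramer's rule, every row is a combination of the selected rows with coefficients in $[-1,1]$.

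**Theorem 4.** *There is an absolute constant $C_0$ such that, on every finite staircase,*

$$\gamma(a)\le C_0\|a\|_\infty^{1/4}[a]^{3/4}.$$

The proof combines the maximal-volume approximation of Goreinov and Tyrtyshnikov [8] with an interval tree of bounded depth, in the spirit of Simon's factorization forests [9]. The exponents are not optimized.

*Proof.* Fix a bound $m_*$ on $|\mathcal X|+|\mathcal Y|$. Let $n_0$ be a sufficiently large absolute constant. For real $n\ge n_0$, let $\mathcal A(n)$ be the class of kernels on staircases with $|\mathcal X|+|\mathcal Y|\le m_*$ such that:

- $|a|\le n^{-20}$;
- on every rectangle, for every real $k\ge1$, $a$ is uniformly within $k^{-64}$ of a matrix of rank at most $n+k$.

Let $\Gamma(n)=\sup_{a\in\mathcal A(n)}\gamma(a)$. Trivially $\Gamma(n)\le m_*n^{-20}$. We shall prove

$$\Gamma(n)\le n^{-5}+n^2\,\Gamma(n^{3/2}). \tag{7}$$

Let $a\in\mathcal A(n)$, and put $\varepsilon=n^{-20}$ and $\delta=n^{-30}/2$. Order the rows and columns together by their times, putting columns first in ties. We may then assume that $\mathcal X\sqcup\mathcal Y$ is an interval of integers and $D=\{(x,y):y<x\}$.

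*Step 1: rectangles.* On a rectangle $Q$, let $b_i$ be an approximant corresponding to $k=2^in$, for $i\ge0$. Its rank is at most $2^{i+1}n$ and its error is at most $2^{-64i}\varepsilon$. Hence

$$\gamma(a|_Q)\le\gamma(b_0)+\sum_i\gamma(b_{i+1}-b_i)\le4n\varepsilon+12n\varepsilon\sum_i2^{-63i}\le17n^{-19}. \tag{8}$$

*Step 2: minors.* Let $P$ be the restriction of $a$ to an $m\times m$ rectangle. Its singular values are at most $m\varepsilon\le m$.

If $m\ge4n$, take $k=m/4$. The approximant has rank at most $m/2$, so at least half the singular values of $P$ are at most $mk^{-64}$. Thus
$$|\det P|^{1/m}\le mk^{-32}\le4n^{-31}<\delta.$$
If $m<4n$, then $|\det(P/\delta)|\le(8n^{11})^{4n}$.

For an integer interval $I$, define $V(I)$ as the maximum of $|\det(P/\delta)|$ over square submatrices whose rows are $\ge\max I$ and whose columns are $\le\min I$. Include the empty matrix, with determinant 1. Then $V$ does not increase when $I$ is enlarged, and

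$$1\le V(I)<2^d,\qquad d=\lfloor4n\log_2(8n^{11})\rfloor+1\le n^2/3.$$

*Step 3: an approximation on each interval.* Choose a maximizer $P$ for $V(I)$, with row set $\mathcal X_I$, column set $\mathcal Y_I$ and order $m$. By Step 2, $m<4n$. By maximality and Cramer's rule, the entries of $P^{-1}$ have modulus at most $1/\delta$.

For every row $x\in I$ and every column $y\in I$, in either order, set

$$a_I(x,y)=a(x,\mathcal Y_I)\,P^{-1}a(\mathcal X_I,y).$$

Put $a_I=0$ if $m=0$. All entries of $a$ used here lie in $D$. The matrix $a_I$ has rank less than $4n$, and it is a sum of $m^2$ rank-one matrices with entries bounded by $\varepsilon^2/\delta$. Therefore

$$\gamma(a_I)\le m^2\varepsilon^2/\delta\le32n^{-8}. \tag{9}$$

If $y<x$, bordering $P$ by row $x$ and column $y$ gives the determinant $(a-a_I)(x,y)\det P$. The bordered matrix either has a repeated row or column, or competes in the definition of $V([y,x])$. Hence

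$$|(a-a_I)(x,y)|\le\delta\,V([y,x])/V(I). \tag{10}$$

*Step 4: the tree.* The whole index set is the interval of level 0. Suppose that $I$ has level $l$, so that $V(I)\ge2^l$. Partition $I$ from left to right into children $I_1,I_2,\dots$. Each child is the longest subinterval that starts at the first unused point and has $V\ge2^{l+1}$. If there is no such subinterval, the child is that single point. The children with at least two points are the intervals of level $l+1$.

There are no intervals of level $d$. Thus each pair in $D$ is *separated* at exactly one level $l<d$, meaning that its two points lie in different children of an interval of level $l$.

For $I$ of level $l$, let $D_I$ consist of the pairs in $D$ with $x\in I_j$, $y\in I_i$ and $j\ge i+2$. This is again a staircase. For such a pair, $[y,x]$ contains $I_{i+1}$ together with the next point. The choice of $I_{i+1}$ gives
$$V([y,x])<2^{l+1}\le2V(I).$$
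By (10), $|a-a_I|\le2\delta=(n^{3/2})^{-20}$ on $D_I$. Also $n+\operatorname{rank}a_I\le5n\le n^{3/2}$. Consequently $(a-a_I)|_{D_I}\in\mathcal A(n^{3/2})$. It therefore has an extension $b_I$ to all rows and columns in $I$ with $\gamma(b_I)\le\Gamma(n^{3/2})$.

*Step 5: summation.* Let $a^{(l)}$ equal $a$ on the pairs separated at level $l$, and zero elsewhere on $D$. It is block diagonal over the intervals $I$ of level $l$. On $D\cap(I\times I)$,

$$a^{(l)}=\sum_ia\,1_{I_{i+1}\times I_i}+\Big(1-\sum_i1_{I_i\times I_i}-\sum_i1_{I_{i+1}\times I_i}\Big)(a_I+b_I).$$

The first sum consists of rectangles with disjoint rows and disjoint columns, so (8) bounds its norm. The expression in large parentheses has norm at most 3. Summing over $l$ and using (9),

$$\gamma(a)\le d\big(17n^{-19}+96n^{-8}+3\Gamma(n^{3/2})\big).$$

This proves (7).

The trivial bound gives $\Gamma(n)\le2n^{-5}$ for all sufficiently large $n$. If this inequality holds at $n^{3/2}$, then (7) gives $\Gamma(n)\le n^{-5}+2n^{-11/2}\le2n^{-5}$. By backward induction it holds for every $n\ge n_0$, independently of $m_*$.

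Finally, scale a nonzero kernel $a$ so that $c=1$ is admissible in the definition of $[a]$. Put $n=n_0\|a\|_\infty^{-1/20}$. Then $n_0^{-20}a\in\mathcal A(n)$, so $\gamma(a)\le2n_0^{15}\|a\|_\infty^{1/4}$. Undoing the scaling proves the theorem. ∎

## 3. Matrix coefficients and the proof of Theorem 3

Every nuclear space has the following standard properties [10].

**(N1)** For every $p$ there are $q$, functionals $g_j$ with $|g_j|\le q$, and vectors $\psi_j\in\Psi$ with $\sum_jp(\psi_j)\le1$, such that $\psi=\sum_jg_j[\psi]\psi_j$ in the seminorm $p$.

This expresses nuclearity of the canonical map $i_p:\Psi\to\Psi_p$. The vectors can be taken in $\Psi$ because every element of $\Psi_p$ is an absolutely convergent series of elements of $i_p\Psi$.

**(N2)** For every $\rho_1$ there is $\rho_2\ge\rho_1$ such that the $k$-th singular value of $\Psi_{\rho_2}\to\Psi_{\rho_1}$ is at most $k^{-64}$.

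To obtain this, compose 128 Hilbert–Schmidt linking maps and rescale $\rho_2$.

**Lemma 5.** *Let $S$ be an equicontinuous evolution family. For every $p$ there is a $q$ such that, whenever $|g|\le p$, the kernel $f(t,r)=g[S(r,t)\psi]$ on $\{r\le t\}$ satisfies $[f]\le q(\psi)$.*

*Proof.* Choose $\rho_1$, then $\rho_2$ as in (N2), and then $q$, so that

$$p(S(r,t)\psi)\le\rho_1(\psi),\qquad \rho_2(S(r,t)\psi)\le q(\psi). \tag{11}$$

Every rectangle lies in $\{r\le s\le t\}$ for some fixed $s$. There,
$$f(t,r)=(S(r,s)'g)[S(s,t)\psi].$$
The functional has norm at most 1 on $\Psi_{\rho_1}$, and the vector has norm at most $q(\psi)$ in $\Psi_{\rho_2}$. Replacing the linking map by its best approximation of rank less than $k$ causes an error of at most $k^{-64}q(\psi)$. ∎

*Proof of Theorem 3.* Given $p$, take an expansion $(g_j,\psi_j)$ as in (N1), with $|g_j|\le p_*$.

Apply the proof of Lemma 5 to $p_*$ and the family $e^{-\vartheta(t-r)}S(t-r)$ on the whole half-line. That proof needs only the two bounds (11). The $(C_0,1)$ property supplies both if we first choose $\rho_1,\rho_2,q$ and then take $\vartheta$ large. In the equicontinuous case take $\vartheta=0$.

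Fix $j$ and $\phi\in\Psi$, and put $f(t)=e^{-\vartheta t}g_j[S(t)\phi]$. By Theorem 4, the kernel $f(t-r)$, $r\le t$, has $\gamma$-norm at most $C_0q(\phi)$ on every finite grid. We claim that

$$f(t)=\int_{\mathbb R}e^{it\xi}\,\nu(d\xi)\quad(t\ge0),\qquad\|\nu\|\le C_0q(\phi), \tag{12}$$

for some complex measure $\nu$. We use the classical Toeplitz averaging argument for Schur multipliers.

Let $\varphi\in C_c^\infty((0,\infty);\mathbb C)$ and $h>0$. Put $\hat\varphi(\xi)=\int\varphi(t)e^{it\xi}dt$ and $c_k=h\varphi(kh)$. The lower triangular $N\times N$ matrix $(c_{a-b})$ has operator norm at most $m_h=\sup_\xi|\sum_kc_ke^{ikh\xi}|$. Factor $f((a-b)h)=\langle u_a,v_b\rangle$ for $a\ge b$, and apply the operator bound coordinatewise. This gives

$$\Big|\sum_{0\le k<N}(N-k)c_kf(kh)\Big|=\Big|\sum_{a,b}c_{a-b}\langle u_a,v_b\rangle\Big|\le N\,m_h\,C_0q(\phi).$$

Divide by $N$, let $N\to\infty$, and then let $h\to0$. Poisson summation gives $\limsup m_h\le\|\hat\varphi\|_\infty$. Hence $|\int\varphi f|\le C_0q(\phi)\|\hat\varphi\|_\infty$. The Hahn–Banach and Riesz theorems give a measure $\nu$ with $\int\varphi f=\int\hat\varphi\,d\nu$ and the required norm. Since $f$ is continuous, (12) follows.

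Now take an expansion $(h_k,\phi_k)$ as in (N1) for $q$. Let $\nu_{jk}$ be the measure in (12) for $g_j$ and $\phi_k$. Then

$$e^{-\vartheta t}i_pS(t)\psi=\sum_{j,k}h_k[\psi]\Big(\int e^{it\xi}\nu_{jk}(d\xi)\Big)i_p\psi_j.$$

Let $\pi$ be the finite measure on $\mathbb N^2\times\mathbb R$ that equals $p(\psi_j)|\nu_{jk}|$ on the copy of $\mathbb R$ indexed by $(j,k)$. Regard $H=L^2(\pi;\mathbb C)$ as a real Hilbert space. Define

$$(V\psi)(j,k,\xi)=h_k[\psi],\qquad U_tz=e^{it\xi}z,\qquad Wz=\sum_{j,k}\operatorname{Re}\Big(\int z(j,k,\xi)\,\nu_{jk}(d\xi)\Big)i_p\psi_j.$$

The maps $V:\Psi\to H$ and $W:H\to\Psi_p$ are continuous, each $U_t$ is an isometry, and
$$e^{-\vartheta t}i_pS(t)=WU_tV\qquad(t\ge0).$$

Put $H_0=\bigcap_{s\ge0}\ker(WU_s)$ and $\rho(\psi)=\|W\|\operatorname{dist}(V\psi,H_0)$. This is a continuous Hilbertian seminorm. It dominates $p$, because $i_p=WV$ and $W$ vanishes on $H_0$.

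The semigroup law gives $e^{-\vartheta t}VS(t)\psi-U_tV\psi\in H_0$. Since $U_tH_0\subset H_0$ for $t\ge0$,

$$e^{-\vartheta t}\rho(S(t)\psi)=\|W\|\operatorname{dist}(U_tV\psi,H_0)\le\rho(\psi).\qquad∎$$

## 4. Proof of Theorem 2

We need two further standard facts.

**(N3)** A finite, sequentially lower semicontinuous seminorm on $\Psi$ is continuous, because $\Psi$ is an inductive limit of Banach spaces. By Fatou's lemma this applies to $\psi\mapsto\|R\psi\|_{\mathcal H}$ for a forcing, and to $\psi\mapsto\sup_t\|X_t[\psi]\|_{L^2}$ for an $L^2$-bounded process.

**(N4)** Two regular random variables that agree a.s. on each $\psi$ agree a.s. [1, Proposition 2.1].

Write $p\prec\rho$ if $p\le\rho_0\le\rho$ for some $\rho_0$ such that $\Psi_\rho\to\Psi_{\rho_0}$ has Hilbert–Schmidt norm at most 1. Given $p$, this holds for all sufficiently large $\rho$.

For a regular random variable put $\|\xi\|_p=\sup_{p(\psi)\le1}\|\xi[\psi]\|_{L^2}$. Let $\mathbb D$ be the Banach space of real adapted càdlàg processes with norm $\|\sup_t|\cdot|\|_{L^2}$.

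The next lemma is the usual regularization argument; compare [4] and [1, Theorem 2.2].

**Lemma 6.** *Let $p\prec\rho$.*

*(a) If $J:\Psi\to\mathbb D$ is linear and $\|J\psi\|_{\mathbb D}\le c\,p(\psi)$, then there is an adapted càdlàg $\Psi'_\rho$-valued process $X$ with $X[\psi]=J\psi$ and $\mathbb E\sup_t\rho'(X_t)^2\le c^2$. It inherits continuity, or absence of fixed jump times, from the processes $J\psi$.*

*(b) For regular $\xi$ we have $\mathbb E\rho'(\xi)^2\le\|\xi\|_p^2$. In particular, $\mathbb E\eta(\xi)^2\le C_{p,\eta}\|\xi\|_p^2$.*

*(c) Suppose that $p$ is Hilbertian and that $X^n$ are càdlàg processes in $\Psi'_p$ with $\sup_n\mathbb E\sup_tp'(X^n_t)^2<\infty$. If $\sup_t|X^n_t[\psi]|\to0$ for every $\psi$, in probability or in $L^2$, then $\sup_t\rho'(X^n_t)\to0$ in the same sense. The same holds for random variables.*

*(d) If $\rho_1(S(r,t)\psi)\le p(\psi)$ for all $r,t,\psi$, then the maps $S(r,t)':\Psi'_{\rho_1}\to\Psi'_\rho$ are contractions and are strongly continuous in $(r,t)$.*

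*Proof.* Take an orthonormal basis $(e_k)\subset\Psi$ of $\Psi_\rho$, with dual basis $(e'_k)$. Then $\sum_kp(e_k)^2\le1$, and $\rho'(g)^2=\sum_kg[e_k]^2$ on $\Psi'_\rho$.

For (a), set $X=\sum_k(Je_k)e'_k$. The series converges uniformly a.s., because $\sum_k\|Je_k\|_{\mathbb D}^2\le c^2$. Expanding $\psi$ in the basis gives $X[\psi]=J\psi$.

For (b), use the same series, (N4), and the bound $\eta\le C\rho'$ on $\Psi'_\rho$.

For (c), use
$$\rho'(g)^2\le\sum_{k\le m}g[e_k]^2+p'(g)^2\sum_{k>m}p(e_k)^2.$$

For (d), use $|g[S(r,t)e_k]|\le\rho_1'(g)p(e_k)$ and dominated convergence. ∎

We now turn factorization into a maximal inequality. This follows the idea of the dilation method of Hausenblas and Seidler [11].

**Lemma 7.** *Let $f$ be continuous on $\{0\le r\le t\le T\}$, with $[f]<\infty$, and let $y\in\mathcal H$. Then $t\mapsto\int_0^tf(t,r)y_r\,d\mathbf M_r$ has a version $K_fy\in\mathbb D$ with*
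$$\|K_fy\|_{\mathbb D}\le C_0\sqrt{T+4}\,[f]\,\|y\|_{\mathcal H}.$$
*This version has no fixed jump times, and it is continuous if $M$ is.*

*Proof.* Let $\pi_n$ round down to the grid $2^{-n}T\mathbb Z$, and put $f_n(t,r)=f(\pi_nt,\pi_nr)$. Then $f_n\to f$ uniformly. Since $\pi_n$ is monotone, $[f_n]\le[f]$.

Let $a$ be $f_n$, or $f_n-f_m$ with $m\le n$. An optimal factorization on the finite grid gives $a(t,r)=\langle u_t,v_r\rangle$, where $u,v$ are right-continuous step functions with values in a Euclidean space. Thus

$$K_ay(t)=\Big\langle u_t,\int_0^tv_ry_r\,d\mathbf M_r\Big\rangle$$

is càdlàg. Applying (2) to each coordinate gives $\|K_ay\|_{\mathbb D}\le\sqrt{T+4}\,\gamma(a)\|y\|_{\mathcal H}$.

By Theorem 4 and (6),
$$\gamma(f_n)\le C_0[f],\qquad \gamma(f_n-f_m)\le C\|f_n-f_m\|_\infty^{1/4}[f]^{3/4}\longrightarrow0.$$
Hence $K_{f_n}y$ converges in $\mathbb D$. By (2), the limit is the required version.

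By (2) and dominated convergence, this version is mean-square continuous, so it has no fixed jump times. If $M$ is continuous, the approximations can jump only at the countably many grid points. The same is then true of their uniform limit, which is therefore continuous. ∎

*Proof of Theorem 2.* Take $(g_j,\psi_j)$ from (N1) for $p$. Then $\sum_j\|R\psi_j\|_{\mathcal H}\le c$, and for each $\phi$,

$$R\phi=\sum_jg_j[\phi]\,R\psi_j\quad\text{in }\mathcal H.$$

By Minkowski's inequality, both components of $\sum_jR\psi_j$ converge absolutely almost everywhere. At such points, both sides of the displayed identity are continuous in $\phi$. For fixed $\psi$, the set $\{S(r,t)\psi:r\le t\}$ is separable. The identity therefore holds, outside one null set, for all $\phi$ in that set. Consequently

$$R_rS(r,t)\psi=\sum_jf_j(t,r)\,R_r\psi_j,\qquad f_j(t,r)=g_j[S(r,t)\psi].$$

The left side is predictable, being the pointwise limit of $R_rS(\pi_nr,t)\psi$.

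Lemma 5 gives $[f_j]\le q(\psi)$, where $q$ depends only on $p$ and $S$. This proves (5) for any $\rho\ge q$. By Lemma 7, the series $J\psi=\sum_jK_{f_j}(R\psi_j)$ converges in $\mathbb D$, with norm at most $C\,c\,q(\psi)$. It is a version of the desired scalar convolution, so $J$ is linear. Apply Lemma 6(a) with $Cq\prec\rho$. ∎

## 5. Proof of Theorem 1

The seminorms $p$ in (H1) and (H2) can always be enlarged. Given $p$ and $\eta$, take $p_t,\bar p$ from (4). For regular $\xi$ with $\|\xi\|_{p_r}<\infty$, we have

$$\mathbb E\big(|\xi|_\phi+p(\phi)\eta(\xi)\big)^2\le C\,p_r(\phi)^2\,\|\xi\|_{p_r}^2, \tag{13}$$

with $C$ independent of $r$, $\phi$ and $\xi$. The first term is bounded using (4). For the second, use Lemma 6(b) and $\|\xi\|_{\bar p}\le\|\xi\|_{p_r}$.

Combining (13) with (H0) and (H1) gives the following fact.

**(F)** If $\xi$ is regular and predictable and $\sup_t\|\xi_t\|_p\le1$, then $G(\cdot,\xi)$ is a forcing. It satisfies $\|G(\cdot,\xi)\psi\|_{\mathcal H}\le q(\psi)$, where $q$ depends on $\xi$ only through $p$.

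### 5.1 Stability

**Lemma 8.** *Let $\xi^n,\zeta^n$ be adapted left-continuous processes in $\Psi'_\rho$ with*
$$\sup_n\mathbb E\sup_t\big(\rho'(\xi^n_t)^2+\rho'(\zeta^n_t)^2\big)<\infty.$$
*Put $h^n=\xi^n-\zeta^n$, $R^n=G(\cdot,\xi^n)-G(\cdot,\zeta^n)$ and $J^n=S*R^n$. Assume one of the following:*

*(i) $h^n_t[\psi]\to0$ in probability for all $t,\psi$;*

*(ii) $(h^n_t-J^n_t)[\psi]\to0$ in $L^2$ for all $t,\psi$.*

*Then $\sup_t|J^n_t[\psi]|\to0$ in probability for every $\psi$.*

*Proof.* By (F) and Theorem 2, we may enlarge $\rho$ so that $\sup_n\mathbb E\sup_t\rho'(J^n_t)^2<\infty$. Enlarge it again using Lemma 6(c). Then (i) gives $\rho'(h^n_t)\to0$ in probability. Similarly, (ii) gives that the uniformly bounded functions $e_n(t)=\mathbb E\rho'(h^n_t-J^n_t)^2$ tend pointwise to zero.

Fix $N$ and set
$$\tau_n=\inf\{t\le T:\rho'(\xi^n_t)\vee\rho'(\zeta^n_t)>N\},\qquad\inf\emptyset=\infty.$$
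Then $\sup_n\mathbb P(\tau_n<\infty)=O(N^{-2})$. Put $\tilde J^n=S*(1_{[0,\tau_n]}R^n)$. Since integration commutes with stopping, $J^n_t=\tilde J^n_t$ a.s. on $\{t<\tau_n\}$. In particular, the two càdlàg paths agree on $\{\tau_n=\infty\}$.

Apply (H2) to the ball $\{\rho'\le N\}$, taking $p\ge\rho$. Then $\|\xi\|_{p_r}^2\le\mathbb E\rho'(\xi)^2$. By (13), for all $r$ with $\mathbb P(\tau_n=r)=0$,

$$\mathbb E\|1_{r\le\tau_n}R^n_r\phi\|^2\le C\ell(r)^2p_r(\phi)^2\,\|1_{r<\tau_n}h^n_r\|_{p_r}^2. \tag{14}$$

In case (i), the last factor is at most $\mathbb E\min(\rho'(h^n_r),2N)^2$, which tends boundedly to zero. Hence $\|1_{[0,\tau_n]}R^n\phi\|_{\mathcal H}\le o(1)\,\bar p(\phi)$. Theorem 2 gives $\tilde J^n[\psi]\to0$ in $\mathbb D$. Letting $N\to\infty$ proves the conclusion.

In case (ii), put $u_n(t)=\sup_{s\le t}\|1_{s<\tau_n}J^n_s\|_{p_s}^2$. This function is bounded and nondecreasing. Apply (2) and (14) with $\phi=S(r,s)\psi$, where $p_s(\psi)\le1$. By (4),

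$$u_n(t)\le C\int_0^t\ell(r)^2\big(u_n(r)+e_n(r)\big)\,dr.$$

Gronwall's inequality gives $u_n(T)\to0$. Letting $N\to\infty$, we find that $J^n_t[\psi]\to0$ in probability for all $t,\psi$. Thus (i) holds. ∎

### 5.2 Existence and path regularity

We use an exponential Euler scheme. Let $\kappa_n(t)$ be the largest multiple of $T/n$ strictly below $t$, with $\kappa_n(0)=0$. Define

$$\xi^n_t=S(\kappa_n(t),t)'X^n_{\kappa_n(t)},\qquad X^n=S(0,\cdot)'Z+S*G(\cdot,\xi^n).$$

This is a recursion over the grid intervals. By (F), Theorem 2 and Lemma 6(b),(d), each step produces Hilbert-space-valued processes with square-integrable supremum. The process $\xi^n$ is adapted and left-continuous. The evolution law gives

$$\xi^n_t[\psi]=Z[S(0,t)\psi]+\int_0^{\kappa_n(t)}G(r,\xi^n_r)S(r,t)\psi\,d\mathbf M_r. \tag{15}$$

Using (N3) and (5), enlarge the seminorm $p$ in (H1) so that, for all $t$ and $\psi$,

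$$\mathbb EZ[S(0,t)\psi]^2+\int_0^t\|G(r,0)S(r,t)\psi\|^2dr\le p(\psi)^2.$$

Put $w_n(t)=\sup_{s\le t}\|\xi^n_s\|_{p_s}^2$. By (2), (4), (13) and (15),

$$w_n(t)\le C+C\int_0^{\kappa_n(t)}\ell(r)^2(1+w_n(r))\,dr.$$

Induction over the grid shows that $w_n$ is finite. Gronwall's inequality then bounds it independently of $n$. Hence $\sup_{n,t}\|\xi^n_t\|_{\bar p}<\infty$. By (F), Theorem 2 and Lemma 6(d), there is a single $\rho$ with

$$\sup_n\mathbb E\sup_t\big(\rho'(X^n_t)^2+\rho'(\xi^n_t)^2\big)<\infty. \tag{16}$$

Both $\rho$ and this bound depend on $Z$ only through a seminorm $q$ with $\|Z\|_q\le1$. Moreover, for fixed $t$ and $\psi$,

$$\mathbb E\big((X^n_t-\xi^n_t)[\psi]\big)^2\le C\int_{\kappa_n(t)}^t\big(\|G(r,0)S(r,t)\psi\|^2+\ell(r)^2\bar p(\psi)^2\big)dr\longrightarrow0. \tag{17}$$

By (17), Lemma 8(ii) applies to any two subsequences of $(\xi^n)$. Enlarge $\rho$ once more and use Lemma 6(c). It follows that $(X^n)$ is Cauchy in $\Psi'_\rho$, uniformly in time, in probability.

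Its limit $X$ is adapted and càdlàg, has no fixed jump times, and is continuous if $M$ is. Fatou's lemma and (16) give $\mathbb E\sup_t\rho'(X_t)^2<\infty$. The left-limit process $X_-$, with $X_{0-}=X_0$, is a predictable version of $X$.

By (17), $\xi^n_t[\psi]\to X_{t-}[\psi]$ in probability. Lemma 8(i), with $\zeta^n=X_-$, now gives

$$X=S(0,\cdot)'Z+S*G(\cdot,X_-).$$

Thus $X_-$ is an $L^2$-bounded mild solution, and (b) holds.

### 5.3 Uniqueness and continuous dependence

By (N3), (N4), (F) and Theorem 2, every $L^2$-bounded mild solution has a version as in (b), without fixed jump times. Its left-limit process is again a mild solution. Indeed, by Tonelli's theorem, passing to another predictable version does not change the integrals.

Given two such solutions, apply Lemma 8(ii) to the constant sequences formed by their left-limit processes. Here $h_t=J_t$ a.s., so both vanish. This proves (a).

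For (c), the seminorm $\psi\mapsto\sup_n\|Z^n[\psi]\|_{L^2}$ is continuous by (N3). By the remark after (16), the solutions satisfy a common bound in one space $\Psi'_\rho$. Apply Lemma 8(ii) to their left-limit processes, with
$$h^n_t-J^n_t=S(0,t)'(Z^n-Z).$$
Lemma 6(b)–(d) then gives uniform convergence of both $J^n$ and $S(0,\cdot)'(Z^n-Z)$ to zero in probability, for a sufficiently large $\rho$.

### 5.4 Weak solutions

The semigroup is locally equicontinuous. Hence $\operatorname{Dom}A$ is dense and invariant, and $\frac{d}{dt}S(t)\psi=AS(t)\psi=S(t)A\psi$ on it [12].

Let $R$ be a forcing and put $Y=S(\cdot)'Z+S*R$. Let $\psi\in\operatorname{Dom}A$. By (5), the stochastic Fubini theorem applies and gives

$$\begin{aligned}\int_0^tY_s[A\psi]\,ds&=Z[S(t)\psi-\psi]+\int_0^tR_r(S(t-r)\psi-\psi)\,d\mathbf M_r\\&=Y_t[\psi]-Z[\psi]-\int_0^tR_r\psi\,d\mathbf M_r.\end{aligned} \tag{18}$$

Thus the mild solution is weak.

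Conversely, let $X$ be an $L^2$-bounded weak solution, and define $Y$ using $R=G(\cdot,X)$. For an event $E$, put $d_t[\psi]=\mathbb E\big[1_E(X_t-Y_t)[\psi]\big]$. These functionals are equicontinuous by (N3). By (18),
$$d_t[\psi]=\int_0^td_s[A\psi]\,ds,\qquad\psi\in\operatorname{Dom}A.$$
Density and equicontinuity show that $t\mapsto d_t[\psi]$ is continuous for every $\psi$. It is therefore continuously differentiable for $\psi\in\operatorname{Dom}A$. For such $\psi$, equicontinuity justifies the product rule

$$\frac{d}{ds}\,d_s[S(t-s)\psi]=d_s[AS(t-s)\psi]-d_s[AS(t-s)\psi]=0.$$

Hence $d_t[\psi]=d_0[S(t)\psi]=0$, and $d_t=0$ by density. Since $E$ is arbitrary, (N4) gives $X_t=Y_t$ a.s. So $X$ is mild, which proves (d). ∎

## 6. Comparison with the earlier theorem, and examples

**Proposition 9.** *Suppose that $\dim\Psi\ge2$ and that (3) holds. Then there is a deterministic $y\in\mathcal H$ such that*

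$$G(r,g)\psi=G(r,0)\psi+g[\psi]\,y_r.$$

*In particular, (H1) and (H2) hold with $|g|_\psi=|g[\psi]|$. For these coefficients, uniqueness holds among all mild solutions, without a moment condition.*

*Proof.* Fix $r$. By (3), for each $\psi\ne0$ there is a function $f_\psi$ on $\mathbb R$ with $f_\psi(0)=0$ and
$$(G(r,g)-G(r,0))\psi=f_\psi(g[\psi]).$$
If $\psi,\phi$ are linearly independent, then $(g[\psi],g[\phi])$ takes every value in $\mathbb R^2$. Linearity in the test function gives
$$f_{\psi+\phi}(x+x')=f_\psi(x)+f_\phi(x').$$
Setting $x'=0$, and then $x=0$, yields $f_\psi=f_{\psi+\phi}=f_\phi$. Since $\dim\Psi\ge2$, all the $f_\psi$ equal one function $f$. Rescaling $\psi$ gives $f(x)=xf(1)$.

Take $y_r=(G(r,g_0)-G(r,0))\psi_0$, where $g_0[\psi_0]=1$. Then $\|y_r\|\le c(\psi_0,r)$, which proves the representation.

Let $X,\tilde X$ be arbitrary mild solutions, with integrals defined by localization as in [1]. Fix $t,\psi$ and put $z_s=(X_s-\tilde X_s)[S(s,t)\psi]$. For each $s\le t$, a.s.
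$$z_s=\int_0^sz_ry_r\,d\mathbf M_r.$$
The right side is a càdlàg version of $z$. Stop it when its modulus exceeds $N$. Then (2) and Gronwall's inequality show that the stopped process vanishes. Letting $N\to\infty$ gives $z_t=0$ a.s., and (N4) finishes the proof. ∎

In dimension one, the hypotheses of [1] describe an ordinary scalar Lipschitz equation. In all other cases, Theorem 1 and Proposition 9 give every assertion of [1, Theorem 6.23]. Solutions on $[0,\infty)$ are obtained by patching, using uniqueness.

**Example 1: nonlinear coefficients with any linear part.** Let $\Psi=\mathcal D(\mathbb R^d)$ and $w,k,\phi_1,\dots,\phi_m\in\Psi$. Let $f$ be locally Lipschitz with linear growth, and let $\beta$ be bounded and locally Lipschitz. Put

$$B(g)=w\,f(k*g)+\beta(g[\phi_1],\dots,g[\phi_m])\,g.$$

Bounded subsets of $\Psi'$ are equicontinuous. It follows that (H0)–(H2) hold with $|g|_\psi=|g[\psi]|$ and
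$$\eta(g)=\sup_{\operatorname{supp}w}|k*g|+\sum_i|g[\phi_i]|.$$
The coefficients of finitely many independent square-integrable Lévy martingales may have the same form.

Theorem 1 applies to these coefficients with every evolution family. This includes translations on $\mathcal D(\mathbb R)$, which are not of class $(C_0,1)$: for $\psi\ne0$, the continuous seminorm $\int e^{x^2}|\psi(x)|\,dx$ grows faster than every exponential along the orbit. Thus [1] and [2] exclude both the semigroup and the coefficients.

**Example 2: pointwise multiplicative noise.** Let $S$ be the heat semigroup on $\mathcal S(\mathbb R^d)$. Suppose that $\sum_k\|m_k\|_{C_b^j}^2<\infty$ for every $j$. The identity together with the operators $L_k\psi=m_k\psi$ is tame. Indeed, take $p_t$ to be a fixed multiple of
$$\max_{|\alpha|\le j}\sup_x(1+|x|)^j|\partial^\alpha\psi(x)|$$
with $j$ large. Theorem 1 therefore applies in $\mathcal S'(\mathbb R^d)$ to

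$$dX_t=\Delta X_t\,dt+\beta(X_{t-}[\phi_1],\dots,X_{t-}[\phi_m])\sum_km_kX_{t-}\,d\lambda^k_t,$$

where $\beta$ is as above and the $\lambda^k$ are independent real Lévy martingales of unit variance.

Some restriction on the operators $L_k$ is necessary. Take $S=I$, $B(g)=-g''$, $F=0$ and $Z=\delta_0$ in $\mathcal S'(\mathbb R)$. The inequalities in (H0)–(H2) hold with $L_1=\partial^2$. There is no solution, because its Fourier transform would be $e^{t\xi^2}$, which is not tempered.
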